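\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title[Rado numbers in the integers and in shifted primes]{On the size of Rado numbers in the integers and in shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,b$ be positive integers with $b/a \notin \{1,2\}$. We show that the least $N$ for which every $k$-colouring of $\{1,\dots,N\}$ contains a monochromatic solution to $a(x-y)=bz$ is $\exp(k^{2+o(1)})$, and that the answer is the same if only the shifted primes $p-1$ are coloured. The lower bound shows that a recent theorem of Sanders is sharp. The upper bound in shifted primes holds for every partition regular equation, and uses the recently proved zero-free half-plane for Dirichlet $L$-functions.
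\end{abstract}

\maketitle

\section{Introduction}

Schur~\cite{Sch16} showed that a $k$-colouring of $[N]$ must contain a monochromatic solution to $x+y=z$ once $N \geq \exp(Ck\log k)$. Rado~\cite{Rad33} went on to prove that an equation $a_1x_1+\dots+a_sx_s=0$ with nonzero integer coefficients is partition regular exactly when some nonempty set of its coefficients has sum zero. The same criterion governs the shifted primes $\mb{P}-1$. This is due to Li and Pan~\cite{LP12} for Schur's equation and to L\^e~\cite{Le12} in general.

For a finite system $\cE$ of homogeneous linear equations with integer coefficients, let $r(\cE;k)$ be the least $N$ such that every $k$-colouring of $[N]$ contains a monochromatic solution. Define $r_p(\cE;k)$ in the same way with $(\mb{P}-1)\cap[N]$ in place of $[N]$, so that $r(\cE;k) \leq r_p(\cE;k)$. Variables are allowed to coincide. We are interested in how these numbers grow with $k$.

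Let $\cE$ be a single partition regular equation whose coefficients do not sum to zero, since otherwise constant solutions exist. The known lower bounds for $r(\cE;k)$ are exponential in $k$; a general one is due to Fox~\cite[Theorem 5]{FK06}. Cwalina and Schoen~\cite{CS17} proved the upper bound $\exp(k^{4+o(1)})$, and this was recently improved as follows.

\begin{theorem}[Sanders~\cite{San26}]\label{Sanders}
For every partition regular equation $\cE$ we have
$$r(\cE;k) \leq \exp\big(O_{\cE}(k^2 (\log 2k)^{O(1)})\big).$$
\end{theorem}

Sanders remarks that obtaining the exponent $2$, rather than $1$, looks like an artefact of the use of Bohr sets. Much less is known in shifted primes. Wang~\cite{Wan21} proved that $r_p(x+y=z;k) \leq \exp(\exp(\exp(k^{O(1)})))$, removing one exponential from the bound of Li and Pan, and raised the question of the true size.

We show that the exponent $2$ is correct, and that it does not change on passing to shifted primes.

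\begin{theorem}\label{main}
Let $a,b$ be positive integers with $b/a \notin \{1,2\}$, and let $\cE$ be the equation $a(x-y)=bz$. There are $c,C>0$ such that, for all large $k$,
$$\exp(ck^2) \leq r(\cE;k) \leq r_p(\cE;k) \leq \exp\big(Ck^2(\log k)^{21}\big).$$
\end{theorem}

By Rado's criterion, this covers every partition regular equation in three variables that has no constant solution, apart from $x-y=z$ and $x-y=2z$. Each half of Theorem~\ref{main} is a case of a more general statement.

\begin{theorem}\label{lower}
Let $\cE$ be a finite system of homogeneous linear equations in $x_1,\dots,x_s$ with integer coefficients. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item The system has no solution in unit vectors $x_1,\dots,x_s \in \mb{R}^s$.
\item There are an equation $\sum a_ix_i=0$ of $\cE$ and a prime $p$ such that $U=\{i: p\nmid a_i\}$ is nonempty, and $p \nmid \sum_{i\in I}a_i$ for every nonempty $I\subseteq U$.
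\end{enumerate}
Then $r(\cE;k) \geq \exp(ck^2)$ for all large $k$, where $c=c(\cE)>0$.
\end{theorem}

Condition (i) holds for any equation in which one $|a_i|$ exceeds the sum of the others. It also holds for the Brauer configuration $\{d,x,x+d,x+2d\}$ and the Folkman configuration of the seven nonempty sums of $x,y,z$, because
\begin{gather*}
|x|^2+|x+2d|^2=2|x+d|^2+2|d|^2,\\
|x|^2+|y|^2+|z|^2+|x+y+z|^2=|x+y|^2+|y+z|^2+|x+z|^2.
\end{gather*}

\begin{theorem}\label{upper}
For every partition regular equation $\cE$ and every $k \geq 2$ we have
$$r_p(\cE;k) \leq \exp\big(O_{\cE}(k^2(\log k)^{21})\big).$$
\end{theorem}

The proof of Theorem~\ref{upper} uses the zero-free half-plane for Dirichlet $L$-functions proved in the recent preprints~\cite{OAI26a, OAI26b}. The proof of Theorem~\ref{lower} is elementary, so the conclusion $r(\cE;k)=\exp(k^{2+o(1)})$ in Theorem~\ref{main} needs only that proof and Theorem~\ref{Sanders}.

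The classical colourings, which go back to Schur and Rado, sort integers into shells according to their real or $p$-adic size. Each shell uses boundedly many colours and increases $N$ by a constant factor. We first spend $O(D)$ colours to reach a Bohr set which can be mapped into $\mb{R}^D$ or $\mb{Z}^D$ without destroying solutions. A shell in that space still uses boundedly many colours, but now increases $N$ by a factor $\exp(\Omega(D))$. Taking $D$ proportional to $k$ gives Theorem~\ref{lower}. Shells in a random high-dimensional torus are familiar from the Green--Wolf version~\cite{GW10} of Behrend's construction.

For Theorem~\ref{upper} we follow the iteration in~\cite{San26}, which combines an idea of Chapman and Prendiville~\cite{CP20} with the method of Kelley and Meka~\cite{KM23} as developed by Bloom and Sisask~\cite{BS23}. The difficulty is that the colouring determines the Bohr sets, and at every step we need the shifted primes to have density $(\log N)^{-O(1)}$ in them. The work of Ruzsa and Sanders~\cite{RS08} and Green~\cite{Gre24} on S\'ark\"ozy's theorem locates shifted primes in difference sets, but not in this quantity. We prove that a large set which does not concentrate on any subprogression has the expected order of shifted prime differences or more. We then remove concentration from our Bohr sets in such a way that the cost is paid once over the whole iteration, rather than once per step.

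After fixing notation in Section 2, we prove Theorem~\ref{lower} in Section 3. Section 4 contains the Fourier estimates, which are applied to difference sets and Bohr sets in Section 5. The iteration lemma is proved in Section 6, and Section 7 completes the proofs of Theorems~\ref{upper} and~\ref{main}.

\section{Notation}

We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to $\mb{Z}$. For finitely supported $f,g:\mb{Z}\to\mb{R}$ put
$$\widehat{f}(\theta)=\sum_x f(x)e(-x\theta), \qquad f*g(x)=\sum_y f(x-y)g(y), \qquad \widetilde{f}(x)=f(-x).$$
For a finite nonempty set $X$ let $\nu_X=1_X/|X|$. We write $\lambda\cdot X$ for a dilate and $jX$ for a $j$-fold sumset. Progressions are finite arithmetic progressions.

The functions $\mu,\phi,\tau$ have their usual arithmetic meanings, $c_d(n)=\sum_{u \in (\mb{Z}/d\mb{Z})^*}e(un/d)$ is the Ramanujan sum, and $\Lambda'$ is the von Mangoldt function restricted to the primes. Implied constants may depend on the equations under consideration. From Section 4 onwards, $N$ is a sufficiently large integer and
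$$\ell=\log\log N, \qquad \eta=\ell^{-3}, \qquad Q=N^{1/20}.$$

\section{Colourings without monochromatic solutions}

Let $\cE$ be as in Theorem~\ref{lower}. Some equation $\sum a_ix_i=0$ of $\cE$ has $\sigma:=\sum a_i\neq 0$. In case (i) this is because there is no constant solution, and in case (ii) it follows by taking $I=U$. Let $H$ be the largest sum of the absolute values of the coefficients of an equation of $\cE$.

Given $\theta\in\mb{R}^D$ and $n \in \mb{N}$, write
$$\sigma n\theta=u(n)+v(n), \qquad u(n)\in\mb{Z}^D,\quad v(n)\in[-\tfrac12,\tfrac12)^D,$$
and let $V=\{n\in\mb{N}: |v_j(n)|\leq 1/(2H) \text{ for all } j\}$.

\begin{lemma}\label{lifting}
The set $\mb{N}\setminus V$ has a colouring with $2H^2D$ colours and no monochromatic solution to $\cE$. If $n_1,\dots,n_s\in V$ solve $\cE$, then so do the vectors $u(n_1),\dots,u(n_s)$ and the vectors $v(n_1),\dots,v(n_s)$.
\end{lemma}

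\begin{proof}
Divide $\mb{R}/\mb{Z}$ into $2H^2$ equal arcs. Colour $n\notin V$ by the least $j$ with $|v_j(n)|>1/(2H)$, together with the arc containing $n\theta_j$. A monochromatic solution $n_1,\dots,n_s$ would satisfy
$$|v_j(n_1)|=\|\sigma n_1\theta_j\|=\Big\|\sum_i a_i(n_1-n_i)\theta_j\Big\|\leq \frac{H}{2H^2},$$
which is false.

Now let $n_1,\dots,n_s\in V$ be a solution, and let $\sum b_ix_i=0$ be any equation of $\cE$. Then $\sum b_iu(n_i)=-\sum b_iv(n_i)$. The left side is an integer vector and the coordinates of the right side have absolute value at most $1/2$, so both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $N=2^{D^2}-1$. We shall choose $\theta$ so that $V\cap[N]$ has a colouring with $O(D)$ colours and no monochromatic solution. By Lemma~\ref{lifting}, the same is then true of $[N]$, and the theorem follows on taking $D$ to be a small multiple of $k$.

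Suppose that (i) holds. By compactness there is $\kappa>0$ such that $\cE$ has no solution in vectors of $\mb{R}^s$ with lengths in $[1,1+\kappa]$. The system is homogeneous and $s$ vectors span at most $s$ dimensions. Hence, for any $t>0$, there is no solution in vectors of $\mb{R}^D$ with lengths in $[t,(1+\kappa)t]$.

Choose $\theta$ uniformly from $[0,1]^D$. Each $v(n)$ is uniformly distributed, so it lies in $[-2^{-D-1},2^{-D-1}]^D$ with probability $2^{-D^2}$. We may therefore fix $\theta$ such that
$$2^{-D-1}<|v(n)|\leq\sqrt{D} \qquad \text{for all } n\in[N].$$
Colour $n\in V\cap[N]$ by $\lfloor \log|v(n)|/\log(1+\kappa)\rfloor$. This uses $O(D)$ colours, and by Lemma~\ref{lifting} there is no monochromatic solution.

Suppose that (ii) holds. Choose $\theta$ uniformly from $[0,p^D]^D$. Each $u(n)$ is uniformly distributed modulo $p^D$, so it lies in $p^D\mb{Z}^D$ with probability $p^{-D^2}$. Fix $\theta$ such that this happens for no $n\in[N]$, and write
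$$u(n)=p^{j(n)}w(n), \qquad 0\leq j(n)<D, \quad w(n)\in\mb{Z}^D\setminus p\mb{Z}^D.$$
Colour $n\in V\cap[N]$ by $j(n)$ and by the value in $\mb{F}_p^*$ of the first nonzero coordinate of $w(n) \bmod p$. The position of that coordinate is not recorded, so there are at most $(p-1)D$ colours.

By Lemma~\ref{lifting}, a monochromatic solution satisfies $\sum_{i\in U}a_iw(n_i)\equiv0 \pmod p$. Consider the first coordinate at which some $w(n_i)$ with $i\in U$ is nonzero modulo $p$, and let $I$ be the set of all $i \in U$ for which this is so. The vectors $w(n_i)$ with $i\in I$ have the same nonzero residue at that coordinate. Thus $p\mid\sum_{i\in I}a_i$, contrary to (ii).
\end{proof}

\section{Fourier coefficients at rational points}

\subsection{Preliminaries}

It is proved in~\cite{OAI26a} that no Dirichlet $L$-function vanishes in $\Re s>7/8$, and a second proof for $\Re s>11/12$ is given in~\cite{OAI26b}. Either suffices for the next statement. Put
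$$\Lambda_Q(n)=\sum_{d\leq Q}\frac{\mu(d)}{\phi(d)}c_d(n).$$

\begin{prop}\label{approximant}
Uniformly in $\theta$,
$$\Big|\sum_{n\leq N+1}(\Lambda'(n)-\Lambda_Q(n))e(n\theta)\Big|\leq N^{1-1/120+o(1)}.$$
\end{prop}

\begin{proof}
Green~\cite[Proposition 4.6]{Gre24} shows that, if $\sigma_0\leq1/9$ and $Q\leq x^{\sigma_0}$, then
$$\Big|\sum_{n\leq x}(\Lambda'(n)-\Lambda_{\sharp}(n))e(n\theta)\Big|\leq x^{1+o(1)}Q^{-1/6}$$
uniformly in $\theta$. Here $\Lambda_\sharp-\Lambda_Q$ is a sum over the zeros $\rho$ with $\Re\rho\geq1-\sigma_0$ and $|\Im\rho|\leq Q$ of the Dirichlet $L$-functions of conductor at most $Q$. For $\sigma_0=1/20$ there are no such zeros.
\end{proof}

\subsection{The energy estimate}

For a finite nonempty set $Z\subseteq\mb{Z}$ let
$$E_d(Z)=\sum_{u\in(\mb{Z}/d\mb{Z})^*}|\widehat{\nu_Z}(u/d)|^2.$$
Sums of $E_d(Z)/\phi(d)$ are central to~\cite{RS08}. We bound the part coming from large prime factors with a high moment, in the spirit of Bloom and Maynard~\cite{BM22}.

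\begin{prop}\label{energy}
Let $q \in \mb{N}$, and let $Z\subseteq[-N/2,N/2]$ be a set of at least $N^{1-1/400}$ integers. Suppose that, for every $d\leq Q$ coprime to $q$, each residue class modulo $d$ contains at most $(1+O(\eta))d^{\eta-1}|Z|$ elements of $Z$. Then
$$\sum_{\substack{1<d\leq Q\\(d,q)=1}}\frac{\mu^2(d)}{\phi(d)}E_d(Z)\ll\frac1\ell.$$
\end{prop}

\begin{proof}
Throughout, $d$ is squarefree, at most $Q$ and coprime to $q$. Write $E_d=E_d(Z)$ and $g_d(x)=\mb{E}_{y\in Z}\,c_d(x-y)$, so that $E_d=\mb{E}_{x\in Z}\,g_d(x)$. Since $\sum_{d'\mid d}c_{d'}(n)=d1_{d\mid n}$, the hypothesis and M\"obius inversion give
\begin{equation}\label{local bounds}
\sum_{d'\mid d}E_{d'}\leq(1+O(\eta))d^\eta \qquad\text{and}\qquad |g_d(x)|\leq2\tau(d)d^\eta.
\end{equation}
Let $w=(\log N)^{20}$ and $\kappa=1/\log w$, noting that $\eta\leq\kappa$. Factor $d=st$, where the prime factors of $s$ are at most $w$ and those of $t$ exceed $w$. For $p\leq w$ we have $p^{2\kappa}=1+O(\kappa\log p)$. Mertens' estimates therefore give
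\begin{equation}\label{Mertens}
\sum_s\frac{s^{2\kappa}}{\phi(s)}\ll\ell \qquad\text{and}\qquad \sum_s\frac{\tau(s)s^{2\kappa}}{\phi(s)}\ll\ell^2.
\end{equation}

First consider $t=1$ and $s>1$. As $E_1=1$, it follows from \eqref{local bounds} that
$$E_s\leq(1+O(\eta))s^\eta-1\ll\eta s^\eta(1+\log s)\ll\eta\ell s^{2\kappa}.$$
By \eqref{Mertens}, these terms contribute $O(\eta\ell^2)=O(1/\ell)$.

Now fix $s$ and $T\in[w,Q]$, and let $\mathcal{T}$ be the set of $t\in(T,2T]$ that occur with this $s$. We claim that
\begin{equation}\label{rough}
\sum_{t\in\mathcal{T}}E_{st}\ll\tau(s)s^\eta T^{3/5}.
\end{equation}
Let $m$ be the largest integer with $(2T)^{4m}\leq N^{1/2}$. Then $2\leq 2m\leq\log N$ and $N^{1/2m}\leq(2T)^8$. Each $t\in\mathcal{T}$ has at most $h=\log(2T)/\log w$ prime factors, and $(2m)^h\leq(2T)^{1/20}$. Also $\tau(t)\leq2^h\leq(2T)^{1/100}$, so
$$|g_{st}(x)|\leq K:=2\tau(s)s^\eta(2T)^{1/50}.$$
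Put $G=\sum_{t\in\mathcal{T}}g_{st}$, and expand $\sum_{|x|\leq N/2}G(x)^{2m}$ as a sum over $(t_1,\dots,t_{2m})\in\mathcal{T}^{2m}$. The function $\prod_i g_{st_i}$ has a period of size at most $s(2T)^{2m}$.

If some prime $p$ divides exactly one $t_i$, then this function has mean zero. This follows from the Chinese remainder theorem, since $c_{st_i}=c_pc_{st_i/p}$ and $c_p$ has mean zero. Such tuples therefore contribute at most $K^{2m}s(2T)^{4m}\leq K^{2m}N$ in total.

For the other tuples, $t_1\cdots t_{2m}$ is one of the $O((2T)^m)$ squarefull numbers up to $(2T)^{2m}$. It has at most $2mh$ prime factors counted with multiplicity, so it arises from at most $(2m)^{2mh}$ tuples. Hence
$$\sum_{|x|\leq N/2}G(x)^{2m}\ll NK^{2m}(2T)^m(2m)^{2mh}.$$
Since $(N/|Z|)^{1/2m}\leq(2T)^{1/50}$, H\"older's inequality gives
$$\sum_{t\in\mathcal{T}}E_{st}=\mb{E}_{x\in Z}\,G(x)\ll K(2T)^{1/50+1/2+1/20},$$
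which proves \eqref{rough}. Finally $\phi(t)\gg t^{9/10}$. Summing over $T=w,2w,4w,\dots$ and over $s$, we see from \eqref{Mertens} that the terms with $t>1$ contribute $O(\ell^2w^{-3/10})$.
\end{proof}

\section{Counting shifted primes in difference sets}

A large set need not have many shifted prime differences. If $X$ consists of the integers in $[N]$ congruent to $0$ or $1$ modulo each of the first $j$ odd primes, then only a proportion of about $(3/4)^j$ of its differences avoid $-1$ modulo all of these primes. The following condition excludes such examples.

\begin{definition}
A nonempty subset $X$ of a progression $P$ is \emph{spread} in $P$ if
$$|X\cap P'|\leq(|P'|/|P|)^{1-\eta}|X|$$
for every progression $P'\subseteq P$.
\end{definition}

\begin{prop}\label{counting}
Let $X$ be spread in a progression $P\subseteq[-N/2,N/2]$, and suppose that $|X|\geq N^{1-1/500}$. Then at least $|X|^2/(5\log N)$ pairs $(x,y)\in X^2$ have $x-y\in\mb{P}-1$.
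\end{prop}

\begin{proof}
Let $q$ be the common difference of $P$. Split $P$ into a lower half $P_1$ and an upper half $P_2$, and put $X_i=X\cap P_i$. If $d\leq Q$ and $(d,q)=1$, a residue class modulo $d$ meets $P_i$ in a progression of at most $|P|/(2d)+2$ terms. It therefore contains at most $(1/2+O(\eta))d^{\eta-1}|X|$ elements of $X_i$. The case $d=1$, applied to both halves, shows that $|X_i|=(1/2+O(\eta))|X|$. Thus Proposition~\ref{energy} applies to $X_1$ and to $X_2$.

Below, $x$ ranges over $X_2$ and $y$ over $X_1$, so that $1\leq x-y\leq N$. By Proposition~\ref{approximant}, Parseval's identity and the Cauchy--Schwarz inequality,
$$\big|\mb{E}_{x,y}(\Lambda'-\Lambda_Q)(x-y+1)\big|\leq N^{1-1/120+o(1)}(|X_1||X_2|)^{-1/2}=o(1).$$
For $d_0\mid q$ we have $c_{d_0}(x-y+1)=c_{d_0}(1)=\mu(d_0)$. Hence
$$\Lambda_Q(x-y+1)=\sum_{\substack{d\leq Q\\(d,q)=1}}\frac{\mu(d)}{\phi(d)}J(Q/d)c_d(x-y+1), \qquad\text{where } J(u)=\sum_{\substack{d_0\mid q\\ d_0\leq u}}\frac{\mu^2(d_0)}{\phi(d_0)}.$$
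We have $1\leq J(Q/d)\leq J(Q)$ and $|\mb{E}_{x,y}\,c_d(x-y+1)|\leq\frac12(E_d(X_1)+E_d(X_2))$. Separating the term $d=1$ and using Proposition~\ref{energy}, we obtain
$$\mb{E}_{x,y}\,\Lambda'(x-y+1)\geq J(Q)(1-O(1/\ell))-o(1)\geq1-o(1).$$
The result follows because $\Lambda'(x-y+1)\leq\log(N+1)$.
\end{proof}

A \emph{Bohr set} $B$ is specified by a modulus $q\in\mb{N}$, a length $M>0$, and finitely many frequencies $\theta\in\mb{R}$ with radii $\rho_\theta>0$. For $t>0$ we put
$$B_t=\{x\in q\mb{Z}: |x|\leq tM,\ \|\theta x\|\leq t\rho_\theta\text{ for all }\theta\},$$
and we identify $B$ with $B_1$. The \emph{rank} $D$ is one more than the number of frequencies. Each $B_t$ is a symmetric Bohr set, and $B_s+B_t\subseteq B_{s+t}$. If $\lambda>0$ and $\lambda q\in\mb{N}$, then $\lambda\cdot B$ is a Bohr set with modulus $\lambda q$, length $\lambda M$, frequencies $\theta/\lambda$ and the same radii.

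We measure the size of $B$ by
$$\Pi(B)=|B|\,\big|q\mb{Z}\cap[-M,M]\big|^{\eta-1}.$$
This is unchanged when $B$ is replaced by $\lambda\cdot B$. If $B'$ has the same modulus as $B$ and no greater length, then
\begin{equation}\label{potential}
\Pi(B')/\Pi(B)\geq|B'|/|B|.
\end{equation}
The next lemma collects standard facts, the last being a form of Bourgain's regularity argument~\cite{Bou99}.

\begin{lemma}\label{Bohr}
Let $B$ be a Bohr set of rank $D$.
\begin{enumerate}[(i)]
\item For $0<s\leq t$, the set $B_t$ can be partitioned into at most $(3t/s)^D$ parts, each with difference set contained in $B_s$. In particular $|B_s|\geq(s/3t)^D|B_t|$.
\item If $s,\rho\leq1$, then adding $j$ frequencies of radius $\rho$ to $B_s$ gives a Bohr set of size at least $(\rho/2)^j(s/3)^D|B|$.
\item For $t_0>0$ and $0<\epsilon\leq1$ there is $t\in[t_0,2t_0]$ such that $|B_{t+\sigma}|\leq(1+\epsilon)|B_t|$, where $\sigma=\epsilon t_0/(5D)$.
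\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cut the range of $x$ and the range of each $\theta x \bmod 1$ into $\lceil2t/s\rceil$ equal pieces. For (ii), also cut the circle into $\lceil1/\rho\rceil$ equal arcs for each new frequency, and translate the largest part. For (iii), divide $[t_0,2t_0]$ into $n=\lceil4D/\epsilon\rceil$ equal steps, each of length at least $\sigma$. By (i), the size grows by a factor of at most $6^{D/n}\leq1+\epsilon$ across one of them.
\end{proof}

We now find a spread set inside an arbitrary Bohr set. This may increase the modulus enormously, but the loss in $\Pi$ depends only on the rank.

\begin{lemma}\label{primes in Bohr}
Let $B$ be a Bohr set of rank $D$, modulus $q$ and length $M\leq N/4$, with $\Pi(B)\geq N^{\eta(1-1/500)}$. Then there are a nonempty set $X\subseteq B_2$ and a Bohr set $Y\subseteq B$ of rank $D$, with modulus divisible by $q$ and length at most $M$, such that
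$$|X+Y|\leq9|X|, \qquad \Pi(Y)\geq\tfrac12(18D)^{-D}\Pi(B),$$
and at least $|X|^2/(5\log N)$ pairs $(x,y)\in X^2$ have $x-y\in\mb{P}-1$.
\end{lemma}

\begin{proof}
For $t\in\{1+j/(3D): j=0,1,2,\dots\}$ and nonempty progressions $P\subseteq q\mb{Z}$, put
$$\Phi(t,P)=e^{-3Dt}|B_t\cap P|\,|P|^{\eta-1}.$$
For fixed $t$, the maximum is attained by a progression with both ends in $B_t$. By Lemma~\ref{Bohr}(i) we have $|B_t\cap P|\leq(3t)^D|B\cap(P-P)|$, and $P-P$ is a union of two translates of $P$. Hence
$$\Phi(t,P)\leq2\big(3te^{-3(t-1)}\big)^D\max_{P'}\Phi(1,P').$$
The factor in front of the maximum is less than $1$ when $t\geq2$. So $\Phi$ has a global maximum at some $(t,P)$ with $t<2$ and with both ends of $P$ in $B_t$. In particular $P\subseteq[-N/2,N/2]$.

Let $X=B_t\cap P$. Comparing $P$ with its subprogressions shows that $X$ is spread in $P$. Comparing $(t,P)$ with $(1,q\mb{Z}\cap[-M,M])$ gives
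$$|X|^\eta\geq|X|\,|P|^{\eta-1}\geq\Pi(B).$$
Thus $|X|\geq N^{1-1/500}$, and Proposition~\ref{counting} gives the required pairs.

Let $Y=B_{1/(3D)}\cap(P-P)$. If $q'$ is the common difference of $P$, this is a Bohr set of rank $D$, modulus $q'$ and length $\min\{M/(3D),q'(|P|-1)\}$. Lemma~\ref{Bohr}(i) gives $|Y|\geq(18D)^{-D}|X|$, and so
$$\Pi(Y)\geq(18D)^{-D}|X|(2|P|)^{\eta-1}\geq\tfrac12(18D)^{-D}\Pi(B).$$
Finally, $X+Y\subseteq B_{t+1/(3D)}\cap(P+P-P)$, and $P+P-P$ is covered by three translates $P'$ of $P$ in $q\mb{Z}$. By maximality $|B_{t+1/(3D)}\cap P'|\leq e|X|$ for each of them, so $|X+Y|\leq3e|X|\leq9|X|$.
\end{proof}

\section{The iteration lemma}

Following~\cite{San26}, we use a notion of density that cannot decrease on passing to subsets. For $A\subseteq\mb{Z}$ and a finite nonempty set $B$, let
$$\delta(A;B)=\min_{\emptyset\neq T\subseteq B}\ \max_{x\in\mb{Z}}\frac{|A\cap(x+T)|}{|T|}.$$
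Then $\delta(A;B)\leq\delta(A;B')\leq1$ whenever $\emptyset\neq B'\subseteq B$.

We need the almost-periodicity theorem of Croot and Sisask~\cite{CS10}. The form below follows from~\cite[Theorem 2.1]{SS16}, with exponent $2\log K$, by H\"older's inequality; compare~\cite[Theorem 5.1]{SS16}.

\begin{prop}\label{almost periods}
Let $K\geq3$ and $j\in\mb{N}$. Let $A,A',S,H$ be finite nonempty sets of integers with $|A+H|\leq K|A|$ and $|S|\leq K|A'|$, and let $F=\nu_A*\nu_{A'}*1_S$. Then there is $T\subseteq H$ with $|T|\geq\exp(-O(j^2\log^2K))|H|$ such that $\|F(\cdot+t)-F\|_\infty\leq1/100$ for all $t\in jT-jT$.
\end{prop}

The next lemma is a variant of the Kelley--Meka increment in~\cite{KM23, BS23, San26}. We include a proof because the set $X$ supplied by Lemma~\ref{primes in Bohr} need not be a Bohr set, and because we need to control $|Y^*|/|Y|$.

\begin{lemma}\label{increment}
Let $0<\gamma\leq1/3$ and $\cL=\log(1/\gamma)$. Let $B,X\subseteq\mb{Z}$ be finite and nonempty, and let $Y$ be a Bohr set of rank $D$. Write $W=X-X+Y$, and suppose that
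$$|X+Y|\leq9|X| \qquad\text{and}\qquad |B+W|\leq(1+\gamma/200)|B|.$$
Let $A\subseteq B$ have $|A|=\alpha|B|$ with $\alpha\geq\gamma$, and suppose that at least $\gamma|X|^2$ pairs $(x,y)\in X^2$ have $x-y\notin A-A$.

Then there is a Bohr set $Y^*\subseteq Y$, with the same modulus, no greater length and rank at most $D+O(\cL^8)$, such that
$$|Y^*|\geq\exp\big(-O(D\cL^8+D\log D+\cL^{10})\big)|Y| \qquad\text{and}\qquad \delta(A;Y^*)\geq1.1\alpha.$$
\end{lemma}

\begin{proof}
\emph{Step 1: a large moment.} Put
$$h(x)=\frac{|A\cap(A+x)|}{\alpha|A|}, \qquad f=1_A-\alpha1_B, \qquad g=\frac{f*\widetilde{f}}{\alpha|A|}, \qquad \omega=\nu_X*\widetilde{\nu_X}.$$
The set $W$ is symmetric and contains $0$, and $|B\setminus(B+x)|\leq\gamma|B|/200$ for $x\in W$. Expanding $f*\widetilde f$ therefore gives $|1+g(x)-h(x)|\leq0.01$ for $x\in W$. In particular $g\leq-0.99$ on a set of $\omega$-measure at least $\gamma$.

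Both $g$ and $\omega$ have nonnegative Fourier transforms, so $\sum_x g(x)^j\omega(x)\geq0$ for every integer $j\geq0$. For even $m$ it follows that
$$\sum_x(1+g(x))^m\omega(x)\geq\gamma\sum_{j\text{ even}}\binom mj0.99^j\geq\frac\gamma2\,1.99^m.$$
Hence $\|h\|_{L^m(\omega)}\geq1.99(\gamma/2)^{1/m}-0.01$. Fix an even $m \ll \cL$ large enough that
$$\sum_xh(x)^m\omega(x)\geq9\cdot1.5^m \qquad\text{and}\qquad 1.5^m\geq200\cdot1.2^m.$$

\emph{Step 2: sifting.} By Lemma~\ref{Bohr}(iii) there is $t_1\in[1/4,1/2]$ such that $V=Y_{t_1}$ satisfies $|V+Y_{1/(20D)}|\leq2|V|$. Every $x\in X$ has $|V|$ representations as $u-v$ with $u\in X+V$ and $v\in V$. So $\nu_X\leq9\,\nu_{X+V}*\widetilde{\nu_V}$ pointwise. By averaging there is $x_0\in X$ such that $U=X+V-x_0$ satisfies
$$\mb{E}_{u\in U,\,v\in V}\,h(u-v)^m\geq1.5^m.$$
Note that $U,V\subseteq W$ and $|U-V|\leq|X+Y|\leq9|U|$. Let $S=\{x\in U-V:h(x)>1.2\}$.

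Choose $s_1,\dots,s_m$ independently and uniformly from $B+W$, and set
$$A_1=U\cap\bigcap_i(A-s_i), \qquad A_2=V\cap\bigcap_i(A-s_i).$$
A pair $(u,v)\in U\times V$ lies in $A_1\times A_2$ with probability $(\beta h(u-v))^m$, where $\beta=\alpha|A|/|B+W|\in[\gamma^2/2,1]$. The expectation of
$$|A_1||A_2|-100\,\big|\{(u,v)\in A_1\times A_2:u-v\notin S\}\big|$$
is thus at least $\beta^m(1.5^m-100\cdot1.2^m)|U||V|\geq\beta^m|U||V|$. Fix a choice attaining this bound. Then $|A_1|\geq\beta^m|U|$ and $|A_2|\geq\beta^m|V|$, and the function
$$F(t)=\mb{E}_{u\in A_1,\,v\in A_2}\,1_S(t+u-v)=\nu_{A_2}*\nu_{-A_1}*1_S(t)$$
has $F(0)\geq0.99$. Put $K=9\beta^{-m}$, so that $\log K\ll\cL^2$ and $|S|\leq K|A_1|$. By the Cauchy--Schwarz inequality and Parseval's identity, $\int|\widehat F|\leq(|S|/|A_1|)^{1/2}\leq K$.

\emph{Step 3: almost-periods.} Let $j$ be the least integer with $4^j\geq200K$. Choose a positive integer $\Delta\ll\cL^8$ large enough that the density guaranteed by Proposition~\ref{almost periods}, for these $j$ and $K$, exceeds $2e^{-\Delta/16}$. Put $\epsilon=3^{-\Delta}/(400K)$ and $\sigma=\epsilon/(200D^2)$. By Lemma~\ref{Bohr}(iii) there is $t_2\leq1/(20D)$ such that $H=Y_{t_2}$ satisfies
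\begin{equation}\label{H regular}
|H+Y_\sigma|\leq(1+\epsilon)|H|.
\end{equation}
Since $|A_2+H|\leq2|V|\leq K|A_2|$, Proposition~\ref{almost periods} gives $T\subseteq H$ with $|T|>2e^{-\Delta/16}|H|$ such that $\|F-F'\|_\infty\leq0.01$, where $F'$ is the convolution of $F$ with $j$ copies of $\nu_T*\widetilde{\nu_T}$.

\emph{Step 4: the large spectrum.} We use a local form of Chang's argument~\cite{Cha02}. Let $\Sigma=\{\xi:|\widehat{\nu_T}(\xi)|\geq1/2\}$. Call a finite set $\Gamma\subseteq\Sigma$ independent if $|\widehat{\nu_H}(\zeta)|\leq3^{-\Delta}$ for every nontrivial $\{0,\pm1\}$-combination $\zeta$ of its elements.

Suppose that $\Gamma$ is independent and $|\Gamma|=\Delta$. For $\xi\in\Gamma$ choose $|z_\xi|=1$ so that $u_\xi(x)=\frac14\Re(z_\xi e(\xi x))$ has mean at least $1/8$ on $T$, and let $\Psi=\prod_{\xi}(1+u_\xi) > 0$. Expanding the product gives $\mb{E}_H\Psi\leq2$. On the other hand $\log(1+u_\xi)\geq u_\xi-1/16$, so Jensen's inequality gives $\mb{E}_T\Psi\geq e^{\Delta/16}$. This contradicts the size of $T$.

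There is therefore a maximal independent set $\Gamma$, and $|\Gamma|<\Delta$. Every $\xi\in\Sigma$ is the sum of a $\{0,\pm1\}$-combination of $\Gamma$ and some $\zeta$ with $|\widehat{\nu_H}(\zeta)|>3^{-\Delta}$. For such $\zeta$ and for $t\in Y_\sigma$, it follows from \eqref{H regular} that
$$|1-e(\zeta t)|\leq3^\Delta\|\nu_H(\cdot+t)-\nu_H\|_1\leq2\epsilon3^\Delta=1/(200K).$$
Let $Y^*$ be obtained from $Y_\sigma$ by adding the frequencies in $\Gamma$ with radius $1/(400\pi K\Delta)$. Its size is as claimed, by Lemma~\ref{Bohr}(ii). For $t\in Y^*$ and $\xi\in\Sigma$ we have $|1-e(\xi t)|\leq1/(100K)$, whence
$$|F'(t)-F'(0)|\leq\int|\widehat F(\xi)|\,|\widehat{\nu_T}(\xi)|^{2j}\,|1-e(\xi t)|\,d\xi\leq K\max\Big\{\frac1{100K},\frac2{4^j}\Big\}\leq0.01.$$
Thus $F\geq0.96$ on $Y^*$. By the definitions of $S$ and $h$, every $t\in Y^*$ satisfies
$$\mb{E}_{u\in A_1,\,v\in A_2,\,x\in A}\,1_A(x+u-v+t)\geq1.2\cdot0.96\,\alpha\geq1.1\alpha.$$
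Averaging over $t$ in any nonempty subset of $Y^*$ shows that $\delta(A;Y^*)\geq1.1\alpha$.
\end{proof}

Combining Lemmas~\ref{primes in Bohr} and~\ref{increment} gives the statement that we shall iterate.

\begin{lemma}\label{iteration}
Fix $a,b\in\mb{N}$, let $k\leq\log N$, and put $\gamma=1/(90k\log N)$. Let $A_1,\dots,A_k$ partition $(\mb{P}-1)\cap[N]$ into sets containing no solution to $a(x-y)=bz$. Let $B$ be a Bohr set of length at most $N$ and rank $D$, with
\begin{equation}\label{hypotheses}
D\leq\ell^{-5}\log N \qquad\text{and}\qquad \Pi(B)\geq N^{\eta(1-1/1000)}.
\end{equation}
Then there are a colour $i$ and a Bohr set $B^*\subseteq B$, of length at most $N$ and rank at most $D+O(\ell^8)$, such that
$$\Pi(B^*)\geq\exp\big(-O(D\ell^8+\ell^{10})\big)\Pi(B) \qquad\text{and}\qquad \delta(A_i;B^*)\geq1.1\max\{\delta(A_i;B),\gamma\}.$$
\end{lemma}

\begin{proof}
Note that $\log(1/\gamma)\ll\ell$ and $\log D\leq\ell$. Put $\lambda=b/a$ and $\sigma=\gamma/(2000D)$. By Lemma~\ref{Bohr}(iii) there is $t\in[1/2,1]$ with $|B_t+B_\sigma|\leq(1+\gamma/200)|B_t|$.

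Let $B'=a\cdot B_{\sigma/(5ab)}$. This has length at most $N/5$. By Lemma~\ref{Bohr}(i), \eqref{potential} and \eqref{hypotheses},
$$\Pi(B')\geq\exp(-O(D\ell))\Pi(B)\geq N^{\eta(1-1/500)}.$$
Apply Lemma~\ref{primes in Bohr} to $B'$ to obtain $X$ and $Y$, with $\Pi(Y)\geq\exp(-O(D\ell))\Pi(B)$. The set $W=X-X+Y$ lies in $B'_5=a\cdot B_{\sigma/(ab)}$, so both $W$ and $\lambda\cdot W$ lie in $B_\sigma$. The modulus of $Y$ is divisible by $a$. Hence $Y$ and $\lambda\cdot Y$ are Bohr sets contained in $B$, of length at most $N$. By the pigeonhole principle there is a colour $i$ such that at least $18\gamma|X|^2$ pairs $(x,y)\in X^2$ have $x-y\in A_i$.

Suppose first that $\delta(A_i;B)<\gamma$. Choose $y\in X$ with $|A_i\cap(X-y)|\geq18\gamma|X|$. For any nonempty $T\subseteq Y$ we have
$$\sum_{x\in X+Y-y}|A_i\cap(x+T)|\geq18\gamma|X||T|.$$
The sum has at most $9|X|$ terms, so $\delta(A_i;Y)\geq2\gamma$ and we may take $B^*=Y$.

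Otherwise there is a subset $A$ of $B_t$, contained in a translate of $A_i$, whose density in $B_t$ is $\alpha\geq\delta(A_i;B)\geq\gamma$. As $A_i$ contains no solution, $\lambda z\notin A-A$ for every $z\in A_i$. We may therefore apply Lemma~\ref{increment} with $B_t$, $\lambda\cdot X$ and $\lambda\cdot Y$ in place of $B$, $X$ and $Y$. Let $B^*$ be the resulting Bohr set. Then $\delta(A_i;B^*)\geq1.1\alpha$, and the bound for $\Pi(B^*)$ follows from \eqref{potential}.
\end{proof}

\section{Proofs of Theorems~\ref{upper} and~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\cE$ be $\sum a_ix_i=0$. If $\sum a_i=0$, take every variable equal to $1 \in \mb{P}-1$. Otherwise choose a nonempty set $I$ with $\sum_{i\in I}a_i=0$, and some $j\in I$. Put $x_j=x$, put $x_i=y$ for $i\in I\setminus\{j\}$, and put $x_i=z$ for $i\notin I$. After exchanging $x$ and $y$ if necessary, $\cE$ becomes $a(x-y)=bz$ with $a,b\in\mb{N}$. It suffices to treat this equation.

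Suppose that $\log N\geq Ck^2\ell^{21}$ for a large constant $C$, and that $A_1,\dots,A_k$ is a colouring of $(\mb{P}-1)\cap[N]$ with no monochromatic solution. Start from $B=\mb{Z}\cap[-N,N]$, which has rank $1$ and $\Pi(B)\geq N^\eta$, and apply Lemma~\ref{iteration} for as long as \eqref{hypotheses} holds. The quantity
$$\prod_{i=1}^k\max\{\delta(A_i;B),\gamma\}$$
lies in $[\gamma^k,1]$. At each step no factor decreases, and one factor is multiplied by at least $1.1$. The process therefore stops after $O(k\ell)$ steps.

The rank is $O(k\ell^9)$ throughout, so each step multiplies $\Pi$ by at least $\exp(-O(k\ell^{17}))$. The final Bohr set thus satisfies
$$D\ll k\ell^9 \qquad\text{and}\qquad \Pi(B)\geq N^\eta\exp(-O(k^2\ell^{18})).$$
Since $\eta\log N\geq Ck^2\ell^{18}$, it still satisfies \eqref{hypotheses} if $C$ is large enough. This is a contradiction. Finally, if $C'$ is a sufficiently large constant, then $N=\lceil\exp(C'k^2(\log k)^{21})\rceil$ is large and satisfies $\log N\geq Ck^2\ell^{21}$.
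\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Theorem~\ref{upper}. For the lower bound we may assume that $(a,b)=1$. If $a>1$, then condition (ii) of Theorem~\ref{lower} holds for any prime $p\mid a$, since only the coefficient of $z$ is coprime to $p$. If $a=1$, then $b\geq3$ and condition (i) holds by the triangle inequality.
\end{proof}

\section{Concluding remarks}

Two equations in three variables lie outside Theorem~\ref{main}. For $x-y=z$, Schur's bounds show that the exponent in the integers is $1$, and we do not claim that Theorem~\ref{upper} is sharp in this case. The equation $x-y=2z$ has the solution $x=z=-y$ in unit vectors and only just escapes Theorem~\ref{lower}. We do not know where in $[1,2]$ its exponent lies.

More generally, the equations known to have exponent $1$ in the integers are those that can be handled with Ramsey's theorem for graphs; see~\cite{Kos25, San26}. It is natural to ask whether the exponent is always $1$ or $2$, and whether the real and $p$-adic obstructions of Theorem~\ref{lower} are the only reasons for it to be $2$.

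We have made no attempt to optimise the power of $\log k$. The zero-free half-plane enters only through Proposition~\ref{approximant}.

\end{document}
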